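\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\numberwithin{equation}{section}
\newcommand\p{\partial}
\newcommand\R{{\mathbb R}}
\newcommand\cP{{\mathcal P}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Busemann's inverse problem for irreversible path structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose a family of oriented curves in the plane contains exactly one curve from any point to any other point. Are these curves the shortest paths of a metric? For reversible families Busemann proved that they are. We show that for irreversible families the answer is negative. We write down a real-analytic path structure with this property and without conjugate points that comes from no regular Lagrangian and from no distance function, symmetric or not. On every surface, nonvariational structures are dense in the $C^{1,\alpha}$ topology on paths, for $\alpha<\frac12$.

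In the positive direction, we find the complete obstruction to the existence of a Finsler metric with prescribed geodesics on a simple disc. We prove that it vanishes for real-analytic structures with a strictly convex function. If this function is proper, the Finsler metric exists on the whole plane.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\subsection{Definitions and motivations}\label{S11}

A {\it path structure} $\cP$ on a surface $M$ is the family of oriented unparameterized solution curves, called {\it paths}, of a system
\begin{equation}\label{ODE}
x_{tt}+h(x,x_t)=0.
\end{equation}
Here $h$ is positively homogeneous of degree two in $x_t$ and smooth (that is, $C^\infty$) for $x_t\ne0$. Exactly one path leaves each point in each oriented direction. The structure is {\it reversible} if a path with its orientation reversed is again a path.

A {\it Lagrangian} is a smooth function $L(x,v)$ on $TM\setminus0$ that is positively homogeneous of degree one in $v$. We call it {\it convex} if its Hessian $L_{vv}$ is positive semidefinite of rank one. On a connected surface, every regular Lagrangian (one whose Hessian has maximal rank everywhere) is convex up to sign. A {\it Finsler metric} is a positive convex Lagrangian; we do not assume $L(x,-v)=L(x,v)$. The structure $\cP$ is {\it variational} if its paths are the extremals of a convex Lagrangian, and {\it Finsler} if this Lagrangian can be chosen positive.

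The inverse problem of the calculus of variations asks which path structures are variational. In dimensions three and higher a generic one is not, even near a single direction, by J.~Douglas \cite{D} and B.~Kruglikov and V.~Matveev \cite{KM}. In dimension two a Lagrangian always exists near a given direction, see G.~Darboux \cite{Dar}.

The two-dimensional problem in the large is due to H.~Busemann \cite{B0}, \cite[\S11]{B1}. He considered families of unoriented curves in the plane, each tending to infinity at both ends, with exactly one curve through any two points. He proved that every such family consists of the shortest paths of a metric. R.~Ambartzumian \cite{Am} and R.~Alexander \cite{Al} described these metrics by Crofton formulas. J.-C.~\'Alvarez Paiva and G.~Berck \cite{AB} obtained the smooth version: a reversible path structure whose paths form a manifold is Finsler.

All these constructions measure a curve by the set of paths that cross it, and so they produce symmetric metrics. \'Alvarez Paiva and Berck asked what happens without reversibility, and this case is recorded as open in \cite[\S1.2]{KM}. S.~Tabachnikov \cite{Ta} treated the circles of a fixed radius. They are not the geodesics of a Finsler metric on the whole plane, but the reason is that distant points cannot be joined at all. In this paper we study the irreversible problem under Busemann's joining axiom.

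We say that $\cP$ is {\it simple} if it has no conjugate points and for every ordered pair of distinct points $x,y$ there is exactly one path segment $[x,y]$ from $x$ to $y$. In general $[x,y]$ and $[y,x]$ are different curves. A closed disc $D\subset M$ is a {\it simple disc} if $\cP$ is simple on $D$, every path leaves $D$ in both directions, and $\p D$ is strictly convex with respect to the tangent paths of both orientations. Small coordinate discs are always simple, cf.\ \cite{W}.

A system of curves with unique segments is {\it metrizable} on a set $U$ if there is a function $d:U\times U\to\R$ such that, whenever $[x,y]\subset U$ and $z\in U$,
\begin{equation}\label{dist}
d(x,y)\le d(x,z)+d(z,y),\qquad\text{with equality if and only if } z\in[x,y].
\end{equation}
We require neither symmetry nor continuity of $d$. On a simple disc every variational structure is metrizable, see Proposition \ref{PL}.

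\subsection{Results}\label{S12}

For a function $a$ on $\R^2$ with $\sup|\nabla a|<1$, let $\cP_a$ be the family of curves
\begin{equation}\label{Pa}
x_1\cos s+x_2\sin s+a(x)=t,\qquad (s,t)\in S^1\times\R,
\end{equation}
oriented so that the left-hand side increases to their left. They are the projections of the sections of a spacelike graph in Minkowski space by null planes. Our first result shows that Busemann's theorem fails without reversibility.

\begin{theorem}\label{T1}
Let
$$
a(x)=\tfrac23\Bigl(\sqrt{1+x_1^2}-\sqrt{1+x_2^2}\Bigr)\,e^{-|x|^2/1000}.
$$
Then $\cP_a$ is a real-analytic simple path structure on $\R^2$ whose paths tend to infinity at both ends. It is neither metrizable nor variational.
\end{theorem}

Such examples can be found arbitrarily close to any path structure.

\begin{theorem}\label{T2}
Let $\cP$ be a path structure on a surface, let $D$ be a simple disc, and let $0<\alpha<\frac12$. Then there is a sequence of smooth path structures $\cP_N$ with the following properties.
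\begin{enumerate}[{\rm(i)}]
\item $\cP_N=\cP$ outside a compact subset of the interior of $D$, and $D$ is simple for $\cP_N$. Paths of $\cP_N$ and $\cP$ that enter $D$ with the same initial data leave it with the same data.
\item In $D$, the paths of $\cP_N$ converge to those of $\cP$ uniformly in the $C^{1,\alpha}$ norm.
\item $\cP_N$ is neither metrizable nor variational on $D$. The same is true of every structure for which $D$ is simple and whose segments are close enough to those of $\cP_N$ in the Hausdorff distance.
\end{enumerate}
\end{theorem}

Thus, among the simple structures on a disc, the nonvariational ones contain a set that is open and dense in the $C^{1,\alpha}$ topology on paths. By (i), the perturbation does not change the dynamics. Applied to the great circles, it gives a nonvariational structure on $S^2$ whose paths are closed and form a manifold. So the theorem of \cite{AB} also fails without reversibility.

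Busemann's theorem needs no smoothness of the curves. For irreversible curves of low regularity it fails even locally. Let $\mathcal X$ be the set of functions with $\sup|\nabla a|<1$ in the closure of $C_c^\infty(\R^2)$ in $C^{1,\alpha}(\R^2)$. For $a\in\mathcal X$ the curves \eqref{Pa} are of class $C^{1,\alpha}$ and satisfy the joining axiom.

\begin{cor}\label{C3}
Let $0<\alpha<\frac12$. For every $a$ in a residual subset of $\mathcal X$, the system $\cP_a$ is not metrizable on any nonempty open set.
\end{cor}

Next we determine exactly which simple structures are variational. A {\it charge} in a simple disc $D$ is a distribution $b$ supported in $D$ with $\langle b,1\rangle=0$. For a path $\gamma$, let $Ib(\gamma)$ be the total charge to the left of $\gamma$. In general $Ib$ is a generalized function on the space of paths, see \eqref{Ib}.

\begin{theorem}\label{T4}
For a smooth path structure on a simple disc $D$ the following are equivalent:
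\begin{enumerate}[{\rm(a)}]
\item the structure is variational on $D$;
\item the structure is Finsler on $D$;
\item there is no charge $b$ in $D$ with $Ib\ge0$ and $Ib\ne0$.
\end{enumerate}
\end{theorem}

For a reversible structure $Ib$ changes sign when the path is reversed, so (c) holds automatically. This explains why no obstruction appears in \cite{B0,AB}. In Theorem \ref{T1} the obstruction consists of four unit point charges.

Our last result gives a geometric condition that implies (c). We call a smooth function {\it strictly convex} if every critical point of its restriction to a path is a nondegenerate minimum.

\begin{theorem}\label{T5}
Let $\cP$ be a real-analytic simple path structure on the plane or on an open disc $M$. Suppose there is a proper strictly convex function $\tau:M\to[0,C)$, where $0<C\le\infty$. Then $\cP$ is the geodesic structure of a smooth Finsler metric on $M$.
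\end{theorem}

The convexity assumption cannot be dropped, or even imposed only outside a compact set: for the structure of Theorem \ref{T1}, the function $|x|^2$ is strictly convex near infinity. Applying Theorem \ref{T5} to small discs, we also see that this structure is Finsler near every point. We do not know whether analyticity can be weakened to smoothness in Theorem \ref{T5}.

\section{Setup for the inverse problem}\label{S2}

\subsection{Defining functions}\label{S21}

A simple disc $D$ lies in the interior $\Omega$ of a slightly larger simple disc. Indeed, strict convexity and the absence of trapped paths and of conjugate points are open conditions, and together they make the exponential map at each point a covering of the disc. Each path of $\Omega$ meets $D$ in a connected set.

Orient $\Omega$ and parameterize $\p\Omega$ counterclockwise by $s\in S^1=\R/2\pi\mathbb Z$. For $x\in\Omega$, let $\phi(x,s)$ be the angle at the point $s$ from the tangent of $\p\Omega$ to the segment $[s,x]$. Since there are no conjugate points, $\phi$ is smooth and has the following properties, where $d\phi$ is the differential in $x$.
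\begin{enumerate}[(P1)]
\item $d\phi\ne0$, and the level sets of the functions $\phi(\cdot,s)$ are connected. Oriented so that $\phi$ increases to their left, they are the paths.
\item Let $v(x,s)$ be the direction at $x$ of the level curve of $\phi(\cdot,s)$. Then $s\mapsto v(x,s)$ is an orientation-preserving diffeomorphism of $S^1$ onto the circle of oriented directions at $x$.
\item For $x\ne y$, the function $\phi(y,\cdot)-\phi(x,\cdot)$ has exactly two zeros, and both are simple.
\end{enumerate}
The zeros in (P3) correspond to $[x,y]$ and $[y,x]$. They are simple because the derivative in $s$ is, up to a nonzero factor, the value at $y$ of the normal Jacobi field that vanishes at $x$.

Conversely, suppose a smooth function $\phi$ with $d\phi\neq0$ and connected level sets satisfies (P2) and (P3). By (P2) its level curves form a path structure, and by (P3) there are no conjugate points. At a zero of $\phi(y,\cdot)-\phi(x,\cdot)$, the derivative is negative if $y$ follows $x$ on the path and positive otherwise. For $y$ near $x$ this follows from (P2), and in general it follows by continuity. The derivatives at the two zeros have opposite signs, so the structure is simple. We call any such $\phi$ a {\it defining function}.

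\subsection{The Lagrangians}\label{S22}

Put $\Gamma=S^1\times\R$. The paths that meet $D$ form the compact annulus $\Gamma_D=\{(s,\phi(x,s)):x\in D\}\subset\Gamma$. For $\mu\in C^\infty(\Gamma)$ let
\begin{equation}\label{T}
T\mu(x)=\int_{S^1}\int_0^{\phi(x,s)}\mu(s,t)\,dt\,ds .
\end{equation}
We call $\mu$ {\it balanced on $D$} if $T\mu$ is constant on $D$. This condition involves only the restriction of $\mu$ to $\Gamma_D$. It says exactly that the closed 1-forms
\begin{equation}\label{xi}
\xi_s=\int_0^s\mu\bigl(s',\phi(\cdot,s')\bigr)\,d\phi(\cdot,s')\,ds'
\end{equation}
on $D$ are $2\pi$-periodic in $s$. For balanced $\mu$ we set $L_\mu(x,v)=\xi_s(v)$, where $s$ is chosen so that $v$ has the direction $v(x,s)$.

The next statement is a form of the classical description of Lagrangians by their Hilbert forms; compare \cite{AB,CMS} and the enveloping functions of \cite{BI}.

\begin{proposition}\label{PL}
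The convex Lagrangians on $D$ whose extremals are the paths are exactly the functions $L_\mu+df$, where $f\in C^\infty(D)$ and $\mu$ is balanced on $D$ and positive on $\Gamma_D$. For each of them, $[x,y]$ is the unique curve of least action from $x$ to $y$ in $D$. For each such $\mu$, one can choose $f$ so that $L_\mu+df$ is a Finsler metric.
\end{proposition}

\begin{proof}
Let $\mu$ be balanced and positive, and fix $v=v(x,s_0)$. By (P2), the derivative $\p_s\xi_s(v)=\mu\,d\phi(v)$ has exactly two zeros, and it changes sign from plus to minus at $s_0$. Hence
\begin{equation}\label{cal}
L_\mu(x,v)\ge\xi_s(v)\quad\text{for all $s$, with equality only for } s=s_0 .
\end{equation}
It follows that $(L_\mu)_v=\xi_{s_0}$ at $v$. Differentiating in $s_0$ gives $(L_\mu)_{vv}(\p_sv,\cdot)=\mu\,d\phi$, so $L_\mu$ is convex.

If $[x,y]$ lies on a level curve of $\phi(\cdot,s)$, then by \eqref{cal} the closed form $\xi_s$ calibrates $[x,y]$ and no other curve from $x$ to $y$. So the segments are the unique minimizers, and the paths are the extremals. The average $\bar\xi$ of the forms $\xi_s$ is exact, and $L_\mu-\bar\xi>0$ by \eqref{cal}.

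Conversely, let $L$ be a convex Lagrangian whose extremals are the paths, and put $\eta_s=L_v(x,v(x,s))$. By the Euler--Lagrange equation, $v(x,s)$ lies in the kernel of $d\eta_s$. Since $D$ is two-dimensional, $\eta_s$ is closed. The form $\p_s\eta_s=L_{vv}(\p_sv,\cdot)$ vanishes on $v$ and is positive on $\p_sv$, so it equals $\mu\,d\phi$ with $\mu>0$. It is closed, so $\mu$ is constant along paths.

Thus $\mu$ is a function on $\Gamma_D$. It is smooth up to the boundary, because the map $D\times S^1\to\Gamma_D$ has smooth local sections. Extend it smoothly to $\Gamma$. Then $\eta_s=\eta_0+\xi_s$, so $\mu$ is balanced and $L=L_\mu+\eta_0$.
\end{proof}

In particular, the action of $[x,y]$ satisfies \eqref{dist}, and conditions (a) and (b) of Theorem \ref{T4} are equivalent.

\section{Proof of Theorem \ref{T1}}\label{S3}

\subsection{A finite obstruction}\label{S31}

Let $P$ and $Q$ be disjoint nonempty finite sets of equal size in the interior of a simple disc $D$. We say that $P$ {\it dominates} $Q$ if, for every path $\gamma$, the number of points of $P$ strictly to the left of $\gamma$ is at least the number of points of $Q$ on $\gamma$ or to its left. In terms of a defining function,
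\begin{equation}\label{dom}
\#\{p\in P:\phi(p,s)>t\}\ \ge\ \#\{q\in Q:\phi(q,s)\ge t\}\qquad\text{for all }s,t.
\end{equation}
This is impossible for a reversible structure.

\begin{lemma}\label{Ldom}
If $P$ dominates $Q$, then $\cP$ is not metrizable on $D$.

Moreover, there are finitely many segments in $D$ with the following property. Suppose another system of curves has exactly one curve from any point to any other, and its segments with the same endpoints are close enough to these in the Hausdorff distance. Then this system is not metrizable on any set containing those segments.
\end{lemma}

\begin{proof}
Fix $\sigma_0\in\p D$. The paths entering $D$ at $\sigma_0$ sweep out the interior of $D$ and are ordered from left to right. List $P$ and $Q$ in this order. The path through the $i$-th point of $Q$ has at least $i$ points of $Q$ on it or to its left. Hence the $i$-th point of $P$ lies strictly to its left. This matches each $p\in P$ with some $q\in Q$ so that, seen from $\sigma_0$, the point $p$ is to the left of $q$.

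For a matched pair, $[\sigma_0,p]$ and $[\sigma_0,q]$ start in distinct directions transversal to $\p D$. Let $\sigma,\sigma'\in\p D$ be close to $\sigma_0$, with $\sigma'$ following $\sigma$ counterclockwise. For an observer facing inwards, $\sigma'$ is to the right of $\sigma$. Therefore $[\sigma',p]$ and $[\sigma,q]$ cross transversally at an interior point $z$ near $\sigma_0$. We also have
\begin{equation}\label{open}
p\notin[\sigma,q],\qquad q\notin[\sigma,p],\qquad \sigma\notin[\sigma',p].
\end{equation}
If $d$ satisfies \eqref{dist}, then
\begin{equation}\label{cross}
d(\sigma,p)+d(\sigma',q)<d(\sigma,z)+d(z,p)+d(\sigma',z)+d(z,q)=d(\sigma',p)+d(\sigma,q).
\end{equation}
The inequality is strict. Otherwise $z\in[\sigma,p]$, so $p$ and $q$ both lie on the unique path from $\sigma$ through $z\ne\sigma$, which contradicts \eqref{open}.

Put
$$
\Psi(\sigma)=\sum_{p\in P}d(\sigma,p)-\sum_{q\in Q}d(\sigma,q).
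$$
Summing \eqref{cross} over the matched pairs gives $\Psi(\sigma)<\Psi(\sigma')$. By compactness there are points $\sigma_1,\dots,\sigma_k,\sigma_{k+1}=\sigma_1$ going once around $\p D$ such that this applies to each consecutive pair. Then $\Psi(\sigma_1)<\Psi(\sigma_1)$, a contradiction.

Only the segments from the points $\sigma_i$ to the points of $P\cup Q$ were used. Conditions \eqref{open} are open. If two arcs cross transversally, then any two arcs close to them and with the same endpoints also meet. This proves the second claim.
\end{proof}

The inequalities \eqref{cross} add up to $0<0$. Patterns of this kind are the forbidden configurations for shortest paths in weighted graphs found by G.~Bodwin \cite{Bo}; see also \cite{CL}. What remains is to realize one inside a complete two-parameter family of paths.

\subsection{The example}\label{S32}

Let $a$ be smooth with $\sup|\nabla a|<1$. Write $\omega=(\cos s,\sin s)$ and $\phi=x\cdot\omega+a(x)$. The derivative of $\phi$ in the direction $\omega$ is bounded below by a positive constant, so every level curve is a graph over the whole line $\omega^\perp$. As $s$ varies, $\nabla\phi=\omega+\nabla a$ describes a circle around the origin, which gives (P2). Since $|a(x)-a(y)|<|x-y|$, the equation $(y-x)\cdot\omega=a(x)-a(y)$ has two simple roots, which gives (P3).

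Thus $\cP_a$ is a simple path structure, and it is analytic if $a$ is. The curvature $k$ of its paths satisfies
\begin{equation}\label{curv}
|k|\le |D^2a|/(1-|\nabla a|).
\end{equation}

Now take $a$ as in Theorem \ref{T1} and put $r=|x|^2/1000$. The difference of the two square roots is at most $|x|$ in absolute value, and its gradient has length less than $\sqrt2$. Hence
$$
|\nabla a|\le\tfrac23(\sqrt2+2r)e^{-r}\le\tfrac43\,e^{1/\sqrt2-1}<0.995 .
$$
By \eqref{curv}, we have $|k||x|<1$ outside a compact set. So $|x|^2$ is strictly convex there, and every large round disc $D$ is simple.

Let $P=\{(\pm10,0)\}$ and $Q=\{(0,\pm10)\}$. Then $a=A$ on $P$ and $a=-A$ on $Q$, where
$$
A=\tfrac23(\sqrt{101}-1)e^{-1/10}>5 .
$$
The values of $\phi(\cdot,s)$ are $A\pm10|\cos s|$ on $P$ and $-A\pm10|\sin s|$ on $Q$. Since $2A>10$, the larger value on $P$ exceeds the larger value on $Q$, and the smaller exceeds the smaller. This is \eqref{dom}. By Lemma \ref{Ldom} the structure is not metrizable on $D$, and by Proposition \ref{PL} it is not variational. \qed

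\section{Proof of Theorem \ref{T2} and Corollary \ref{C3}}\label{S4}

We place two interlaced point sets so evenly that a very small change of $\phi$ makes one dominate the other. The random choice below follows the standard upper bounds for the discrepancy of half-planes, see \cite{Ma}.

\subsection{The point sets}\label{S41}

Let $\phi$ be a defining function, and take coordinates centred at an interior point of $D$. As $r\to0$, the functions $\theta\mapsto(\phi(re^{i\theta},s)-\phi(0,s))/r$ converge in $C^2$, uniformly in $s$, to nonzero sinusoids. So we can fix a small $\rho>0$ such that $\phi(\cdot,s)$ has exactly two critical points on each circle $|x|=r\le\rho$.

Choose $\beta$ with $\alpha<\beta<\frac12$. For a large integer $N$, put $\delta=N^{-1-\beta}$. Below, $c$ and $C$ denote positive constants independent of $N$.

On each of the circles $|x|=\frac\rho2(1+j/N)$, $j=1,\dots,N$, place $2N$ equally spaced points and assign them alternately to $P$ and $Q$. Rotate the $N$ circles by independent uniformly distributed angles. Any two of the points are at distance at least $c/N$. For fixed $(s,t)$ let
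$$
X(s,t)=\#\{p\in P:\phi(p,s)\ge t\}-\#\{q\in Q:\phi(q,s)\ge t+\delta\}=\sum_jX_j,
$$
where $X_j$ is the contribution of the $j$-th circle. We claim that
\begin{equation}\label{prob}
\mathbb P\bigl(X(s,t)<0\bigr)\le\exp(-cN^{1-2\beta}).
\end{equation}

Let $f_j(\theta)$ be the restriction of $\phi(\cdot,s)$ to the $j$-th circle. Call this circle {\it active} if $[t,t+\delta]$ is contained in the range of $f_j$. On an inactive circle, either all points of $P$ are counted or no point of $Q$ is, so $X_j\ge0$.

Since $\phi(\cdot,s)$ has no critical points in the disc, the ranges of the $f_j$ increase with $j$. Their endpoints move by at most $C/N$ at each step. So the active circles are the $m$ outermost ones for some $m$, and we may assume $m\ge1$. For every active $j$, the interval $[t,t+\delta]$ lies within $Cm/N$ of an endpoint of the range of $f_j$. This is trivial if $m=N$, and otherwise it follows by comparison with the outermost inactive circle.

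The second derivatives of the $f_j$ are uniformly bounded, so
$$
|f_j'|^2\le C\min(f_j-\min f_j,\ \max f_j-f_j).
$$
Hence on an active circle $|f_j'|\le C\sqrt{m/N}$ wherever $t\le f_j<t+\delta$, and this set has angular measure at least $c\delta\sqrt{N/m}$. Therefore
$$
\mathbb EX_j\ge c\,\delta N^{3/2}m^{-1/2}.
$$
The superlevel sets of $f_j$ are arcs, so $|X_j-\mathbb EX_j|\le2$. Hoeffding's inequality for the $m$ active circles now bounds the probability in \eqref{prob} by $\exp(-c\delta^2N^3)$, as claimed.

For $t$ outside a fixed bounded interval, $X(s,t)\ge0$ trivially. Take $t\in\delta\mathbb Z$, and take $s$ in a net of $C/\delta$ points such that passing to the nearest point of the net changes $\phi$ by at most $\delta$. This leaves $O(\delta^{-2})$ pairs $(s,t)$. By \eqref{prob}, for large $N$ we can fix the rotations so that $X\ge0$ at all of them. It follows that
\begin{equation}\label{almost}
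\#\{p\in P:\phi(p,s)>t-2\delta\}\ge\#\{q\in Q:\phi(q,s)\ge t+2\delta\}\qquad\text{for all }s,t.
\end{equation}

\subsection{The perturbation}\label{S42}

Let $a_N(x)$ be a sum of rescaled copies of a fixed bump function, with disjoint supports of radius $c/N$, such that $a_N=2\delta$ on $P$ and $a_N=-2\delta$ on $Q$. Then
$$
\|a_N\|_{C^{1,\alpha}}\le C\delta N^{1+\alpha}=CN^{\alpha-\beta}\to0 .
$$
Put $\phi_N(x,s)=\phi(x,s)+a_N(x)$. For large $N$ it is a defining function near $D$, for the following reasons.

First, by the implicit function theorem, each level curve of $\phi_N$ is a $C^{1,\alpha}$-small graph over the level curve of $\phi$ with the same $(s,t)$. The two curves coincide near $\p D$.

Second, (P2) persists because $da_N$ is small and independent of $s$.

Third, consider the functions $(\phi(y,\cdot)-\phi(x,\cdot))/|y-x|$ for $x,y$ in a compact neighbourhood of $D$, together with their limits as $y\to x$. By (P2) and (P3), they form a compact family in $C^1(S^1)$ of functions with exactly two zeros, both simple. Passing to $\phi_N$ adds a uniformly small constant to each of them, so (P3) persists.

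Let $\cP_N$ be given by $\phi_N$ in $D$ and by $\cP$ elsewhere. We have just proved (i) and (ii). Inequality \eqref{almost} is \eqref{dom} for $\phi_N$. Hence (iii) follows from Lemma \ref{Ldom} and Proposition \ref{PL}. \qed

\subsection{Proof of Corollary \ref{C3}}\label{S43}

Let $a\in\mathcal X$. As in \S\ref{S32}, the curves \eqref{Pa} are graphs over the lines $\omega^\perp$. For $x\neq y$, the equation $(y-x)\cdot\omega=a(x)-a(y)$ has two roots, and the projections of $x$ and $y$ to the oriented line $\omega^\perp$ come in opposite orders for these roots. So $[x,y]$ exists, is unique, and depends continuously on $a$.

Fix an open disc $U$ and a function $a_0\in\mathcal X\cap C^\infty_c$. Choose a small simple disc $D\subset U$ for $\cP_{a_0}$, and apply the construction above to $\phi=x\cdot\omega+a_0$. By Lemma \ref{Ldom}, for large $N$ the function $a_0+a_N$ has a neighbourhood in $\mathcal X$ consisting of functions $a$ for which $\cP_a$ is not metrizable on $U$. Such functions therefore contain an open dense subset of $\mathcal X$. It remains to intersect these subsets over all discs $U$ with rational centre and radius. \qed

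\section{Proof of Theorem \ref{T4}}\label{S5}

For a charge $b$ in $D$, define the distribution $Ib$ on $\Gamma$ by
\begin{equation}\label{Ib}
\langle Ib,\mu\rangle=\langle b,T\mu\rangle .
\end{equation}
It is supported in $\Gamma_D$. If $b$ is a measure, then Fubini's theorem and $\langle b,1\rangle=0$ give $Ib(s,t)=b(\{\phi(\cdot,s)>t\})$, which is the charge to the left of the path.

We use the Hahn--Banach theorem in the manner of D.~Sullivan \cite{Su} and of R.~Harvey and H.~B.~Lawson \cite{HL}. This requires a closed range property. We obtain it from an elliptic normal operator, following L.~Pestov and G.~Uhlmann \cite{PU}.

\begin{lemma}\label{Lrange}
A continuous linear functional on $C^\infty(\Gamma)$ vanishes on all functions balanced on $D$ if and only if it equals $Ib$ for some charge $b$ in $D$.
\end{lemma}

\begin{proof}
A distribution supported in $D$ annihilates every smooth function that vanishes on $D$. So the charges form the dual space of $C^\infty(D)/\R$, and the balanced functions form the kernel of $T:C^\infty(\Gamma)\to C^\infty(D)/\R$. By the open mapping and Hahn--Banach theorems, it suffices to show that the range of $T$ is closed. Since both spaces are Fr\'echet, it suffices to show that the range has finite codimension.

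Modulo constants, $T$ has the same range as the operator $R^*g(x)=\int_{S^1}g(s,\phi(x,s))\,ds$. This is the adjoint of
$$
Rf(s,t)=\int f(x)\,\delta\bigl(\phi(x,s)-t\bigr)\,dx,\qquad f\in C_c^\infty(\Omega),
$$
which integrates $f$ over the paths with a smooth positive weight. For a family of curves with one curve in each direction and without conjugate points, $R^*R$ is an elliptic classical pseudodifferential operator of order $-1$ on $\Omega$; see \cite[Proposition 2]{FSU} or \cite{Be}. No reversibility is assumed there.

Let $\Pi$ be a properly supported right parametrix of $R^*R$. Let $E:C(D)\to C_c(\Omega)$ be a Seeley extension operator; it preserves smoothness. Then
$$
(R^*R\,\Pi Ef)|_D=f+Kf,
$$
where $K:C(D)\to C^\infty(D)$ is continuous, and hence compact as an operator on $C(D)$. The range of $1+K$ has finite codimension in $C(D)$, and $f$ is smooth whenever $f+Kf$ is. So $(1+K)C^\infty(D)$ has finite codimension in $C^\infty(D)$, and it lies in the range of $R^*$.
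\end{proof}

By Proposition \ref{PL}, each of (a) and (b) is equivalent to the existence of a balanced $\mu$ that is positive on $\Gamma_D$.

Suppose such a $\mu$ exists and $Ib\ge0$. Then $Ib$ is a nonnegative measure on $\Gamma_D$ with $\langle Ib,\mu\rangle=0$, so $Ib=0$.

Suppose no such $\mu$ exists. The functions positive on $\Gamma_D$ form an open convex set disjoint from the space of balanced functions. Hence some continuous functional is positive on this set and vanishes on the balanced functions. It is nonzero and nonnegative, and by Lemma \ref{Lrange} it equals $Ib$ for a charge $b$. \qed

\section{Proof of Theorem \ref{T5}}\label{S6}

Every critical point of $\tau$ is a nondegenerate minimum. There is only one, because $\tau$ would have an interior maximum on a segment joining two of them. So the sets $D_c=\{\tau\le c\}$ with $\min\tau<c<C$ are strictly convex discs, and they contain the segments between their points. For large $A$, the second derivative of $e^{A\tau}$ along paths in $D_c$, parameterized by arc length, is bounded below by a positive constant. Hence no path is trapped, and these discs are simple. For $c<\min\tau$ we have $D_c=\emptyset$.

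We will show that a charge with $Ib\ge0$ cannot have an outermost point. The paths cutting off small caps near such a point form two families, one for each orientation. We compare these families by solving an Abel equation.

\subsection{An Abel equation}\label{S61}

Let $\sigma(u,z,w)$ and $J(u,z,w)$ be real-analytic near $0\in\R^3$, with $\sigma(u,z,0)=u$ and $J(0)>0$. Fix a neighbourhood $W$ of $0\in\mathbb C^3$.

\begin{lemma}\label{LAbel}
Let $F(u,z,w)$ be real-analytic and extend holomorphically to $W$. Then there is a real-analytic function $m(\sigma,\zeta,\lambda)$ with $m(0)=F(0)/J(0)$ such that, for small $u,z,\lambda$,
\begin{equation}\label{Abel}
\int_{z+w^2<\lambda}m\bigl(\sigma(u,z,w),z+w^2,\lambda\bigr)\,J\,dw=\int_{z+w^2<\lambda}F\,dw .
\end{equation}
The neighbourhoods of the origin on which $m$ is defined and \eqref{Abel} holds do not depend on $F$.
\end{lemma}

\begin{proof}
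Put $\zeta=z+w^2$. Then $(\sigma,\zeta,w)$ are analytic coordinates near $0$. In these coordinates, the derivative in $w$ at fixed $(u,z)$ is $2w\p_\zeta+Y$, where $Y=\p_w+\sigma_w\p_\sigma$ does not involve $\p_\zeta$. It suffices to find $m$ and a function $G(\sigma,\zeta,w,\lambda)$ with
\begin{equation}\label{div}
F=mJ+(2w\p_\zeta+Y)G,\qquad G|_{\zeta=\lambda}=0,
\end{equation}
because \eqref{Abel} then follows by integration in $w$.

Write $\Delta H=(H-H|_{w=0})/w$. Then \eqref{div} is equivalent to
\begin{equation}\label{CK}
m=\frac{F-YG}{J}\Big|_{w=0},\qquad
\p_\zeta G=\frac J2\,\Delta\Bigl(\frac{F-YG}{J}\Bigr),\qquad G|_{\zeta=\lambda}=0 .
\end{equation}
We solve the equation for $G$ by Ovsyannikov's method. Let $E_r$ be the Banach space of bounded holomorphic functions on $\{|\sigma|<r,\ |w|<r\}$, where $r_0/2\le r\le r_0$ and $r_0$ is small. By the Schwarz lemma, $\Delta$ has norm at most $2/r$ on $E_r$. By Cauchy's estimate, the equation has the form $\p_\zeta G=B(\zeta)G+f(\zeta)$, where $B$ and $f$ are holomorphic for $|\zeta|<r_0$ and
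$$
\|B(\zeta)\|_{E_r\to E_{r'}}\le C_0/(r-r')\qquad\text{for } r'<r.
$$
Divide $[r_0/2,r_0]$ into $n$ equal steps. We find that the $n$-th term of the Picard series has norm at most
$$
\sup\|f\|_{E_{r_0}}\,|\zeta-\lambda|\,\bigl(2eC_0|\zeta-\lambda|/r_0\bigr)^n
$$
in $E_{r_0/2}$. So the series converges to a function holomorphic in all four variables, on a neighbourhood of $0$ that does not depend on $F$.

Now define $m$ by \eqref{CK}. At $\zeta=\lambda$ we have $YG=0$, which gives the stated value of $m(0)$.
\end{proof}

\subsection{A support theorem with inequalities}\label{S62}

With the hypothesis $Ib=0$, the next lemma is a support theorem of the type proved by J.~Boman and E.~T.~Quinto \cite{BQ}. We need it for $Ib\geq0$.

\begin{lemma}\label{Lsupp}
Let $b$ be a charge in one of the discs $D_{c'}$, and let $c<c'$. If $Ib\ge0$ on the open set of paths that do not meet $D_c$, then $\supp b\subset D_c$.
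\end{lemma}

\begin{proof}
Suppose not. Let $x_0\notin D_c$ be a point where $\tau$ attains its maximum on $\supp b$, and put $S=\{\tau\le\tau(x_0)\}$. Let $\gamma_\pm$ be the two oppositely directed paths tangent to $\p S$ at $x_0$. If $S=\{x_0\}$, take any two opposite directions. These paths meet $S$ only at $x_0$.

By strict convexity there are analytic coordinates $(u,z)$ centred at $x_0$ and $\eps>0$ such that, near $x_0$, the set $S$ lies in $\{z\ge\eps u^2\}$ and $\gamma_\pm$ are graphs $z(u)$ with $z''<-2\eps$. Each path close to $\gamma_\pm$ misses $D_c$, and near $x_0$ it is a concave graph. The apex $(\sigma,\zeta)$ of this graph gives coordinates on the space of paths. We call the region below the graph, near $x_0$, the {\it cap} of the path. The part of $S$ away from $x_0$ lies on the other side of the path.

Let $g_\pm(\sigma,\zeta)$ be the charge of the cap. Choose the signs so that the caps lie to the left of the paths near $\gamma_+$, and hence to the right of the paths near $\gamma_-$. Since the total charge is zero,
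\begin{equation}\label{signs}
g_+=Ib\ge0,\qquad g_-=-Ib\le0 .
\end{equation}
Both distributions are supported in $\{\zeta\ge\eps\sigma^2/2\}$.

The path with apex $(\sigma,\zeta)$ passes through $(u,z)$ if and only if
$$
\zeta=Z_\pm(u,z,\sigma)=z+(\sigma-u)^2\kappa_\pm(u,z,\sigma),
$$
where $\kappa_\pm>0$ is analytic. The point lies in the cap if and only if $\zeta>Z_\pm$. Put $w=(\sigma-u)\sqrt{\kappa_\pm}$ and solve for $\sigma=\sigma_\pm(u,z,w)$. Then $Z_\pm=z+w^2$ and $\sigma_\pm(u,z,0)=u$.

Near $x_0$ write $b=\p_z\beta$, with $\beta$ supported in $\{z\ge\eps u^2\}$. Let $n(\sigma,\zeta)$ be smooth near $0$ and vanish for $\zeta\ge\delta$, where $\delta>0$ is small. By \eqref{Ib}, $\langle g_\pm,n\rangle$ is the pairing of $b$ with the function $\iint_{\zeta>Z_\pm}n\,d\sigma\,d\zeta$. Integrating by parts in $z$, we get
\begin{equation}\label{pair}
\langle g_\pm,n\rangle=\langle\beta,A_\pm n\rangle,\qquad
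A_\pm n(u,z)=\int n(\sigma_\pm,z+w^2)\,J_\pm\,dw .
\end{equation}
Here $J_\pm=\p_zZ_\pm\cdot\p_w\sigma_\pm$ is a positive analytic function of $(u,z,w)$. In both pairings the supports intersect in a small compact set.

Apply Lemma \ref{LAbel} with $\sigma_+$, $J_+$ and a function $F$. For a nonzero function $\chi\ge0$ in $C_c^\infty(0,\delta)$ put
$$
n_F(\sigma,\zeta)=\int_{\lambda>\zeta}\chi(\lambda)\,m(\sigma,\zeta,\lambda)\,d\lambda .
$$
This function is smooth and vanishes for $\zeta\ge\delta$. By \eqref{Abel},
\begin{equation}\label{AF}
A_+n_F=\int\chi(\lambda)\int_{z+w^2<\lambda}F\,dw\,d\lambda .
\end{equation}

First take $F=J_-$. Then $m>0$ near $0$. So for small $\delta$ we have $n_F\ge0$ near $0$, with strict inequality for $\zeta<\lambda_1:=\max\supp\chi$. The right-hand side of \eqref{AF} is $A_-n_-$, where $n_-(\zeta)=\int_{\lambda>\zeta}\chi\,d\lambda\ge0$. By \eqref{signs} and \eqref{pair},
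$$
0\le\langle g_+,n_F\rangle=\langle g_-,n_-\rangle\le0 .
$$
Hence the nonnegative measure $g_+$ vanishes for $\zeta<\lambda_1$.

Next take $\chi$ supported in $(0,\lambda_1)$, and let $F(u,z)$ be any polynomial. Now \eqref{AF} equals $F\psi$, where
$$
\psi(z)=2\int\chi(\lambda)\,(\lambda-z)_+^{1/2}\,d\lambda
$$
is smooth, positive near $0$, and zero for $z\ge\lambda_1$. Thus $\langle\psi\beta,F\rangle=\langle g_+,n_F\rangle=0$. The compactly supported distribution $\psi\beta$ annihilates all polynomials, so it is zero. Then $b=0$ near $x_0$, a contradiction.
\end{proof}

\subsection{Construction of the metric}\label{S63}

Lemma \ref{Lsupp} with $D_c=\emptyset$ shows that every charge with $Ib\ge0$ is zero. By Theorem \ref{T4}, each of our discs carries a convex Lagrangian whose extremals are the paths. To pass to $M$ we prove an approximation statement of Runge type. Norms of Lagrangians are taken on the unit circle bundle.

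\begin{lemma}\label{LRunge}
Let $D=D_c$ and $D'=D_{c'}$, where $\min\tau<c<c'$. Let $L$ be a convex Lagrangian on $D$ whose extremals are the paths. Then, for every $k$, it can be approximated in the $C^k$ norm over $D$ by convex Lagrangians on $D'$ whose extremals are the paths.
\end{lemma}

\begin{proof}
Use one defining function for both discs. By Proposition \ref{PL}, $L=L_{\mu_0}+df$, where $\mu_0$ is balanced on $D$. We may extend $f$ to $D'$ and assume that $\mu_0>0$ on all of $\Gamma$. By \eqref{xi}, it suffices to show that for each $\eps>0$ the open convex set
$$
\mathcal U=\{\mu\in C^\infty(\Gamma):\ \mu>0\text{ on }\Gamma_{D'},\ \ \|\mu-\mu_0\|_{C^k(\Gamma_D)}<\eps\}
$$
contains a function balanced on $D'$.

Suppose it does not. By the Hahn--Banach theorem and Lemma \ref{Lrange}, there is a charge $b$ in $D'$ such that $Ib$ is positive on $\mathcal U$. If a test function $\chi\ge0$ is supported outside $\Gamma_D$, then $\mu_0+r\chi\in\mathcal U$ for all $r\ge0$. Hence $Ib\ge0$ outside $\Gamma_D$. By Lemma \ref{Lsupp}, $b$ is supported in $D$, so $\langle Ib,\mu_0\rangle=\langle b,T\mu_0\rangle=0$. This contradicts $\mu_0\in\mathcal U$.
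\end{proof}

Exhaust $M$ by discs $D_{c_k}$. By Lemma \ref{LRunge}, we can choose convex Lagrangians $L_k$ on them inductively, with $L_{k+1}-L_k$ as small as we wish in $C^{k+2}$ over $D_{c_k}$. If these differences decrease fast enough, the $L_k$ converge to a smooth convex Lagrangian $L$ on $M$. The paths are its extremals, since the Euler--Lagrange equation is linear in $L$.

It remains to make $L$ positive. Let $\ell(y,x)$ be the action of $[y,x]$, and let $v_y$ be the direction in which this segment arrives at $x$. For $x\ne y$, the first variation formula gives $d_x\ell=L_v(x,v_y)$. By convexity, $L(x,v)\ge d_x\ell(v)$, with equality only if $v$ has the direction $v_y$. For fixed $(x,v)$, this happens only for $y$ on a single path.

Let $f(x)$ be the average of $\ell(y,x)$ over $y$ in a fixed disc. By dominated convergence, $f$ is of class $C^1$ and $L-df>0$ on $TM\setminus0$. This inequality persists when $f$ is replaced by a smooth function close to it in the fine $C^1$ topology. Then $L-df$ is the required Finsler metric. \qed

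\section{Conclusion}

For irreversible path structures, the joining axiom does not imply the existence of a metric. On a simple disc, the only obstruction to a Finsler metric is a charge that places a nonnegative amount to the left of every path, and not identically zero. Such charges appear after arbitrarily small $C^{1,\alpha}$ perturbations of any structure. For analytic structures they are excluded by a strictly convex function.

The hypothesis of Theorem \ref{T5} is often easy to check. An analytic simple structure on $\R^2$ is Finsler as soon as the Euclidean curvature of its paths satisfies $|k||x|<1$, because $|x|^2$ is then strictly convex. For the function $a$ of Theorem \ref{T1}, estimate \eqref{curv} therefore shows that $\cP_{\lambda a}$ is Finsler on the whole plane for small $\lambda$. For $\lambda=1$ it is not even metrizable.

Three questions remain. The first is whether Theorem \ref{T5} holds for smooth structures. The second is whether the exponent $\frac12$ in Theorem \ref{T2} is optimal. The third is whether a smooth structure that is metrizable on a simple disc in the weak sense of \eqref{dist} must be Finsler there.

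\end{document}
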